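\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tw}{Theorem}
\newtheorem{lem}[tw]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{On the optimal thinness of Wiener--Pitt sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the entropy numbers of a compact set of complex numbers decrease at a tower rate, then every measure, on any locally compact abelian group, whose Fourier--Stieltjes transform takes values in this set has a natural spectrum. Some Cantor sets satisfy the condition. An example on the Cantor group shows that the rate is optimal. For continuous measures on the circle we also determine exactly how large the discs placed around a sparse null sequence may be.
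\end{abstract}

\section{Introduction}

Let $G$ be a locally compact abelian group with dual $\Gamma$, and let $M(G)$ be its measure algebra. A measure $\mu\in M(G)$ has a \textit{natural spectrum} if $\sigma(\mu)=\overline{\wh\mu(\Gamma)}$. On each non-discrete group some measures lack this property; this is the Wiener--Pitt phenomenon (see [GM], [R]). A compact set $K\subset\C$ is called a \textit{Wiener--Pitt set} for $G$ if all $\mu\in M(G)$ with $\wh\mu(\Gamma)\subset K$ have a natural spectrum. Every finite $K$ qualifies, because a polynomial vanishing on $K$ annihilates $\mu$.

The notion is due to Ohrysko and Wojciechowski [OW], who constructed a Cantor set that is a Wiener--Pitt set for the circle $\T$. Their proof depends on the solution of the Littlewood conjecture, and they asked whether the Cantor group $(\Z/2)^{\mathbb N}$ has any infinite Wiener--Pitt set. Ohrysko, Sanders and Wojciechowski then studied sets $\{0,a_1,a_2,\dots\}$ with $a_n\downarrow0$. In [OSW1] they treated all compact groups, for strongly continuous measures of norm at most one and with an unspecified rate of decay. In [OSW2] they treated all measures on compact Boolean groups, with the rate $a_{n+1}\le a_n\exp(-\exp(a_n^{-1-o(1)}))$. In the opposite direction, Riesz products show that geometric decay is insufficient [OSW2].

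We give one criterion that applies to all groups, all measures and uncountable sets, and we prove that its rate cannot be improved. Let $\rho_n=\rho_n(K)$ be the least radius for which $n$ closed discs cover $K$.

\begin{tw}\label{main}
Let $K\subset\C$ be an infinite compact set. Suppose that for some $s\in\mathbb N$
\begin{equation}\label{thin}
\rho_{n+s}\le\exp(-1/\rho_n)\quad\text{for all large }n.
\end{equation}
Then $K$ is a Wiener--Pitt set for every locally compact abelian group.
\end{tw}

If $K=\{0,a_1,a_2,\dots\}$ and $0<|a_{n+1}|\le|a_n|/2$, then $|a_n|/4\le\rho_n\le|a_n|$. So it is enough that $|a_{n+1}|\le\exp(-|a_n|^{-c})$ for some $c>0$, however small, and all large $n$.

Further examples come from a \textit{splitting construction}. Let $D$ be $\{0,1\}$ or $\{-5,\dots,5\}$, let $d=\#D-1$, and let $0<\theta_{j+1}\le\theta_j/100$. Put $K_0=\{0\}$ and obtain $K_j$ from $K_{j-1}$ by replacing one point $v$ with $v+\theta_jD$. Then $K_j$ has $dj+1$ points at mutual distances at least $\theta_j$, and $K=\overline{\bigcup K_j}$ lies within $6\theta_{j+1}$ of $K_j$. Hence
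\begin{equation}\label{split}
\rho_{dj}(K)\ge\theta_j/2,\qquad\rho_{dj+1}(K)\le6\theta_{j+1}.
\end{equation}
Take $D=\{0,1\}$, $\theta_1=1/10$, $\theta_{j+1}=\exp(-1/\theta_j)$, and split each point infinitely often. The result is a Cantor set which is a Wiener--Pitt set for all groups at once.

To state the optimality, let $\Psi:(0,\infty)\to(0,\infty)$ be non-decreasing with $\Psi(x)\ge2x$. Call an infinite compact set \textit{$\Psi$-thin} if $1/\rho_{n+s}\ge\Psi(1/\rho_n)$ for some $s$ and all large $n$.

\begin{tw}\label{opt}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every $\Psi$-thin set is a Wiener--Pitt set for every locally compact abelian group.
\item[(ii)] Every $\Psi$-thin set with a single accumulation point is a Wiener--Pitt set for the Cantor group.
\item[(iii)] Some iterate of $\Psi$ is at least $\exp x$ for all large $x$.
\end{enumerate}
\end{tw}

The other main result of [OW] is an open set $U$ with $0\in\overline U$ such that continuous measures on $\T$ with coefficients in $U\cup\{0\}$ have a natural spectrum. It is a union of discs whose radii tend to zero sufficiently fast. We find the exact condition on the radii when the centres are sparse.

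\begin{tw}\label{open}
Let $a_k\in\C\setminus\{0\}$ satisfy $|a_{k+1}|\le\exp(-\exp(|a_k|^{-2}))$, let $0<r_k\le|a_k|/2$, and put $U=\bigcup_kB(a_k,r_k)$. All continuous $\mu\in M(\T)$ with $\wh\mu(\Z)\subset U\cup\{0\}$ have a natural spectrum if and only if
\[
\liminf_{k\to\infty}|a_k|\log(1/r_k)>0.
\]
In that case each such $\mu$ has an absolutely continuous convolution power.
\end{tw}

The proof of Theorem \ref{main} has three ingredients. The first, as in [OSW1], is the quantitative idempotent theorem of Green and Sanders. We apply it to interpolation polynomials in $\mu$, so that its bounds affect only the number of scales considered together. The second is a sequence of partitions of unity which turns measures into martingales. The third is a bound for the singular part of a differentially subordinate martingale. It replaces the absolutely convergent series of idempotents used in [OSW1] and [OSW2].

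These tools are prepared in Section 2 and applied to compact groups in Section 3. Section 4 contains the proofs of the three theorems, apart from the example needed for Theorem \ref{opt}. That example is built in Section 5 from graphs of polynomials over finite fields.

\section{Preparatory lemmas}

In this section $G$ is compact and $\Gamma$ is written multiplicatively. We use the convention $\wh\nu(\gamma)=\int\gamma\,d\nu$, which does not affect ranges, and put $\|\wh\nu\|_B=\|\nu\|$. Powers of measures are convolution powers, and $\exp_k$ is the $k$-th iterate of $\exp$. For a trigonometric polynomial $u$, let $|u|_1$ be the sum of the moduli of its coefficients, so that $|\int u\,d\nu|\le|u|_1\|\wh\nu\|_\infty$. The indicator of a coset of a subgroup $\Lambda\subset\Gamma$ is the transform of a measure $\gamma m_H$, where $m_H$ is the Haar probability measure of $H=\Lambda^\perp$.

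We use the following remark twice.
\begin{itemize}
\item[$(*)$] For each positive $\lambda\in M(G)$, the function $\one_{\Lambda^\perp}$ is a limit in $L^1(\lambda)$ of convex combinations $v$ of elements of $\Lambda$ with $0\le v\le1$.
\end{itemize}
Indeed, by regularity of $\lambda$ one may take high powers of finite products of the functions $|1+\gamma|^2/4$, $\gamma\in\Lambda$.

Part (a) of the next result is [GS, Theorem 1.2]. Part (b) is contained in [S2, Theorem 3.1]; see also [S1, Theorem 10.1].

\begin{tw}[Green, Sanders; Sanders]\label{gs}
There is an absolute constant $C_0$ such that the following hold for $M\ge1$.
\begin{enumerate}
\item[(a)] If $E\subset\Gamma$ and $\|\one_E\|_B\le M$, then $\one_E$ is a signed sum of at most $\exp_2(C_0M^4)$ indicators of cosets.
\item[(b)] If $\Gamma$ is finite, $f$ is real, $\|f\|_B\le M$, and $e:\Gamma\to\Z$ satisfies $\|f-e\|_\infty<\exp(-C_0M^2)$, then $e$ is a signed sum of at most $\exp_3(C_0M^2)$ indicators of cosets.
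\end{enumerate}
\end{tw}

We need a form of (b) for infinite groups. The qualitative statement is due to M\'ela [M]. Norm estimates appear in [OSW1] for finite $E$, without an explicit threshold, and in [OSW2] for Boolean groups. The first half of our proof follows the classical minimality argument of [AI], [M] and [HMP].

\begin{lem}\label{round}
There is an absolute constant $k_0$ such that if $M\ge1$, $\|\nu\|\le M$ and $\|\wh\nu-\one_E\|_\infty\le1/\exp_{k_0}(M)$, then $\one_E$ is a signed sum of at most $\exp_{k_0}(M)$ indicators of cosets.
\end{lem}

\begin{proof}
Suppose more generally that $\|\nu\|\le M$ and $\|\wh\nu-e\|_\infty\le\eps$, where $e\ne0$ is integer-valued, $0<\eps\le\exp(-2M-2)$ and $2\eps<\exp(-4C_0M^2)$. Let $\Sigma$ be the weak$^*$ closure of $\Gamma$ in $L^\infty(|\nu|)$. It is compact and closed under products and conjugation. For $\chi\in\Sigma$ the number $\int\chi\,d\nu$ is within $\eps$ of an integer $e(\chi)$, and this extends $e$ continuously to $\Sigma$.

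By lower semicontinuity, some $\chi$ minimizes $\int|\chi|\,d|\nu|$ subject to $e(\chi)\ne0$. Suppose that $0<|\chi|<1$ on a set of positive measure. Then $e(\chi|\chi|^{2n})=0$ for all $n\ge1$. With $t=2M+2$, the power series of the sine gives the contradiction
\[
M\ge\Big|\int\chi\,\frac{\sin(t|\chi|)}{|\chi|}\,d\nu\Big|\ge t(1-\eps)-\eps\exp t>M.
\]
So $h=|\chi|=\chi\overline\chi\in\Sigma$ is an indicator function.

The set $Z=\{\psi\in\Sigma:\psi=h\psi,\ e(\psi)\ne0\}$ is weak$^*$ compact, and by minimality all its elements have modulus $h$. Therefore $Z$ is compact in $L^2(|\nu|)$. Put $e'(\gamma)=e(\gamma h)$ and let $\Lambda$ be the group of periods of $e'$. If $\|\gamma h-\gamma'h\|_{L^1(|\nu|)}<1/2$, then $\gamma'\overline\gamma\in\Lambda$. Hence $e'$ is supported on finitely many cosets of $\Lambda$. Moreover $\|\wh{h\nu}-e'\|_\infty\le\eps$, and $e'\neq0$ because $\chi$ is a weak$^*$ limit of functions $\gamma h$.

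We now bound $\|e'\|_B$. By $(*)$, the restriction of $h\nu$ to $\Lambda^\perp$ also has transform within $\eps$ of $e'$. Regard both functions on $\Gamma/\Lambda$, and restrict them to the subgroup $\Z^d\times\Phi$, with $\Phi$ finite, generated by the support of $e'$. This preserves $\|e'\|_B$. Take the real part of the approximating function and multiply it by $\prod_{j\le d}(1-|n_j|/R)_+$ with $R$ large. We obtain a finitely supported real $f$ with $\|f\|_B\le M$ and $\|f-e'\|_\infty\le2\eps$. For large $N$ we may view $f$ and $e'$ on $(\Z/N)^d\times\Phi$. Their norms there are Riemann sums, which converge to their norms on $\Z^d\times\Phi$. Theorem \ref{gs}(b), applied with $2M$, gives $\|e'\|_B\le\exp_3(4C_0M^2)$.

Finally, $\|(1-h)\nu\|\le\|\nu\|-1/2$, and the transform of $(1-h)\nu$ is within $2\eps$ of $e-e'$. Starting from $e=\one_E$ and repeating, we reach the zero function in at most $2M$ steps. The error grows by a factor of at most $4^M$, so it stays admissible if $k_0$ is large. Thus $\|\one_E\|_B\le2M\exp_3(4C_0M^2)$, and Theorem \ref{gs}(a) finishes the proof.
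\end{proof}

By a \textit{partition} we mean a finite family $(u_a)$ of non-negative trigonometric polynomials with sum $1$. Its \textit{weight} is $\sum_a|u_a|_1$. The point of the next lemma is that the bound on the weight does not depend on the cosets.

\begin{lem}\label{part}
Let $\wh\nu_1,\dots,\wh\nu_L$ be indicators of cosets and let $0<\delta<1$. There are a finite measure $\lambda\ge m_G$, a partition $(u_a)$ of weight at most $(51/\delta^2)^L$, and constants $c_{l,a}$ such that
\[
\sum_a\|u_a(\nu_l-c_{l,a}\lambda)\|\le\delta\qquad(l=1,\dots,L).
\]
\end{lem}

\begin{proof}
Write $\nu_l=\gamma_lm_{H_l}$ and put $\lambda=m_G+\sum_lm_{H_l}$. For $I\subset\{1,\dots,L\}$ let $G_I$ consist of the points which belong to $H_l$ exactly when $l\in I$. On the subgroup $\bigcap_{l\in I}H_l$, the measures $m_G$ and $m_{H_l}$, $l\in I$, restrict to multiples (possibly zero) of its Haar measure. The other $m_{H_l}$ vanish on $G_I$. So $dm_{H_l}/d\lambda$ is a constant $r_{l,I}\in[0,1]$ on $G_I$.

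Choose $v_l$ from $(*)$ with $\int|v_l-\one_{H_l}|\,d\lambda<\delta/(2L)$. Let $n=\lceil16/\delta^2\rceil$. For an $n$-th root of unity $\zeta$ and $|z|=1$, put $F_\zeta(z)=|n^{-1}\sum_{j=0}^{n-1}(z/\zeta)^j|^2$. Then
\[
\sum_\zeta F_\zeta(z)=1,\qquad\sum_\zeta F_\zeta(z)|z-\zeta|^2=\frac{|z^n-1|^2}n\le\frac{\delta^2}4.
\]
For $a=(I,\zeta_1,\dots,\zeta_L)$ define
\[
u_a=\prod_{l\in I}v_l\prod_{l\notin I}(1-v_l)\prod_{l=1}^LF_{\zeta_l}(\gamma_l),\qquad c_{l,a}=r_{l,I}\zeta_l.
\]
This partition has weight at most $(3n)^L$. On $G_J$ we have $|r_{l,J}\gamma_l-c_{l,a}|\le r_{l,J}|\gamma_l-\zeta_l|+\one_{I\ne J}$, and hence
\[
\sum_au_a|r_{l,J}\gamma_l-c_{l,a}|\le r_{l,J}\,\delta/2+\sum_j|v_j-\one_{H_j}|.
\]
Integration against $\lambda$ gives the assertion.
\end{proof}

The last lemma is related to the martingale wave cone theorem of [ASW]. We need it for filtrations with no regularity, and we prove it by the change of measure familiar from Kakutani-type dichotomies.

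\begin{lem}\label{mart}
Let $\Omega$ be an inverse limit of finite sets, with its natural filtration and a probability $\Pi$ that is positive on non-empty cylinders. Let $(F_i)$ and $(g_i)$ be $L^1(\Pi)$-bounded martingales with values in $\C^r$ and $\C$. If $|g_{i+1}-g_i|\le\eta|F_{i+1}-F_i|$ for all $i$, then
\[
\limsup_{i,j\to\infty}\|g_j-g_i\|_1\le2\eta\sup_i\|F_i\|_1.
\]
\end{lem}

\begin{proof}
By compactness, $(F_i,g_i)$ is the density martingale of a vector measure $\mathbf m=(F,g)$ on $\Omega$. The martingale of the absolutely continuous part converges in $L^1$. It therefore suffices to prove $\|g_{\rm sing}\|\le\eta\|F_{\rm sing}\|$.

Put $\lambda=\Pi+|\mathbf m|$. Let $\pi_i>0$ and $Z_i=\pi_i(F_i,g_i)$ be the densities of $\Pi$ and $\mathbf m$ with respect to $\lambda$ at time $i$. These are bounded $\lambda$-martingales, with limits $\pi=d\Pi/d\lambda$ and $Z=d\mathbf m/d\lambda$. If $\xi_i=\pi_{i+1}/\pi_i-1$, then
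\[
\pi_{i+1}(F_{i+1}-F_i,\ g_{i+1}-g_i)=(Z_{i+1}-Z_i)-\xi_iZ_i.
\]
The function $q(x,y)=|y|-\eta|x|$ on $\C^r\times\C$ is non-positive at the left-hand side. It is absolutely homogeneous and $(1+\eta)$-Lipschitz, so
\[
|\xi_i|\,q(Z_i)\le(1+\eta)|Z_{i+1}-Z_i|.
\]
Fix $d>0$. The functions $\xi_i'=\xi_i\one_{\{q(Z_i)>d\}}$ are $\lambda$-martingale differences, and the last inequality gives $\sum_i\|\xi'_i\|_{L^2(\lambda)}^2<\infty$. So $\sum\xi_i'$ and $\sum(\xi_i')^2$ converge $\lambda$-a.e. Almost everywhere on $\{q(Z)>d\}$ we have $\xi_i'=\xi_i$ for large $i$. There $\prod(1+\xi_i)$ has a non-zero limit, that is, $\pi>0$. Hence $q(Z)\le0$ a.e.\ on $\{\pi=0\}$, and the restriction of $\mathbf m$ to this set is its singular part.
\end{proof}

\section{The case of compact groups}

Throughout this section $G$ is compact, $K$ satisfies \eqref{thin}, and $\wh\mu(\Gamma)\subset K$. The constants $C$ and the meaning of ``large'' may depend on $K$ and $\mu$.

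Choose $z_0\in K$. For $n\ge1$ let $z_n\in K$ be a point farthest from $\{z_0,\dots,z_{n-1}\}$, let $\eps_n$ be its distance from this set, and put $x_n=1/\eps_n$. The points $z_0,\dots,z_n$ are $\eps_n$-separated, so $\rho_n\le\eps_n\le2\rho_n$. Thus $x_{n+s}\ge\frac12\exp x_n$ for large $n$. Consequently $x_n$ grows faster than every geometric sequence, and for each $k$ there is $s_k$ with
\begin{equation}\label{growth}
x_{n+s_k}\ge\exp_k(x_n)\quad\text{for large }n.
\end{equation}

Call $n$ a \textit{gap} if $\eps_n<\eps_{n-1}/10$. Any $s$ consecutive large integers include a gap. For a gap $n$, the \textit{pieces} $K\cap\overline{B(z_j,\eps_n)}$, $j<n$, cover $K$ and lie more than $8\eps_n$ apart. In particular $K$ is totally disconnected. Let $\pi_n:K\to\{z_0,\dots,z_{n-1}\}$ send each piece to its centre.

\begin{lem}\label{pieces}
For every large gap $n$ and every $j<n$, the indicator of $\{\gamma:\pi_n(\wh\mu(\gamma))=z_j\}$ is a signed sum of at most $\exp_{k_0+2}(x_n)$ indicators of cosets.
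\end{lem}

\begin{proof}
Put $m=n+s_{k_0+3}$ and $R(z)=\prod_{l<m}(z-z_l)$, and consider the polynomial
\[
p(z)=\frac1{2\pi i}\int_{|\zeta-z_j|=2\eps_n}\frac{R(\zeta)-R(z)}{(\zeta-z)R(\zeta)}\,d\zeta.
\]
The contour is at distance at least $\eps_n$ from $K$, so $|R(\zeta)|\ge\eps_n^m$ on it. This gives $\|p(\mu)\|\le(Cx_n)^m$. For $z\in K$ we have $|R(z)|\le C^m\eps_m$. By Cauchy's formula, $p$ therefore differs on $K$ from the indicator of the $j$-th piece by at most $(Cx_n)^m/x_m$. Let $M=\exp_2(x_n)$. For large $n$ we have $(Cx_n)^m\le M$ and $x_m\ge\exp_{k_0+1}(M)\ge M\exp_{k_0}(M)$. Now apply Lemma \ref{round} to $p(\mu)$.
\end{proof}

Put $s'=s_{k_0+6}$. Fix gaps $n_1<n_2<\cdots$ with $n_1$ large and $s'\le n_{i+1}-n_i\le s'+s$. Write $y_i=x_{n_i}$, so that $y_{i+1}\ge\exp_{k_0+6}(y_i)$ by \eqref{growth}. Let $V_i$ be the set of measures with transform $c\circ\pi_{n_i}\circ\wh\mu$, where $c$ is any function with $|c|\le1$. The pieces are nested, so $V_i\subset V_{i+1}$.

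\begin{lem}\label{model}
There are a space $(\Omega,\Pi)$ as in Lemma \ref{mart} and a linear map $\nu\mapsto(E_i\nu)_{i\ge1}$ from $M(G)$ to martingales on it such that
\begin{equation}\label{Ebound}
\|E_i\nu\|_1\le\|\nu\|,\qquad\|E_i\nu\|_1\le2^{-i}y_{i+1}\|\wh\nu\|_\infty,
\end{equation}
and, for $X\in V_i$ and $j>i$,
\begin{equation}\label{Estable}
\|X\|\le\|E_iX\|_1+2^{1-i},\qquad\|E_jX-E_iX\|_1\le2^{2-i}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{pieces}, the elements of $V_i$ are combinations, with coefficients of modulus at most one, of a fixed list of $L_i\le n_i\exp_{k_0+2}(y_i)$ measures $\gamma m_H$. Apply Lemma \ref{part} with $\delta=2^{-i}/L_i$. It gives $\lambda_i\ge m_G$ and a partition $(u_a)_{a\in A_i}$ of weight at most $\exp_{k_0+4}(y_i)$ such that each $X\in V_i$ admits constants $c_a$ with
\begin{equation}\label{resolve}
\sum_{a\in A_i}\|u_a(X-c_a\lambda_i)\|\le2^{-i}.
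\end{equation}
For $\omega=(a_1,\dots,a_i)\in A_1\times\dots\times A_i$ put $u_\omega=u_{a_1}\cdots u_{a_i}$. Let $\Omega_i$ be the set of those $\omega$ for which $u_\omega\not\equiv0$, and let $\Omega$ be the inverse limit. Let $\Pi$ be uniform on $\Omega_1$, and for $\omega\in\Omega_i$ and $b\in A_{i+1}$ define
\[
\Pi(\omega b)=\Pi(\omega)\frac{\int u_{\omega b}\,d\lambda_i}{\int u_\omega\,d\lambda_i},\qquad
E_i\nu(\omega)=\frac{\int u_\omega\,d\nu}{\Pi(\omega)}.
\]
Since $\lambda_i\ge m_G$, all non-empty cylinders have positive probability. Each $(E_i\nu)$ is a martingale, and $\|E_i\nu\|_1=\sum_\omega|\int u_\omega\,d\nu|$. The partition $(u_\omega)_{\omega\in\Omega_i}$ has weight at most $\exp_{k_0+5}(y_i)\le2^{-i}y_{i+1}$. This proves \eqref{Ebound}.

Let $X\in V_i$ and put $c(\omega)=c_{a_i}$. The definition of $\Pi$ says that $E_{i+1}\lambda_i=E_i\lambda_i$. So by \eqref{resolve} both $E_iX$ and $E_{i+1}X$ are within $2^{-i}$ of $cE_i\lambda_i$ in $L^1(\Pi)$. Likewise $\|X\|=\sum_\omega\|u_\omega X\|$ is within $2^{-i}$ of $\|cE_i\lambda_i\|_1$. This gives the first inequality in \eqref{Estable}, and also $\|E_{i+1}X-E_iX\|_1\le2^{1-i}$. Since $X\in V_l$ for all $l\ge i$, summation gives the second.
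\end{proof}

\begin{tw}\label{compact}
The measure $\mu$ has a natural spectrum.
\end{tw}

\begin{proof}
We first show that $\sigma(\mu)\subset K$. Suppose that $\varphi(\mu)=w\notin K$ for a multiplicative functional $\varphi$. Put $r=4(s'+s)$ and $C_1=\sum_{l=0}^{r-1}\|\mu\|^l$, and let $0<\eta<1/4$.

For a fixed large $n$, the polynomial $P_0(z)=\prod_{l<n}(z-z_l)/(w-z_l)$ satisfies $P_0(w)=1$ and $|P_0|\le C^n\eps_n<1/2$ on $K$. Let $P=P_0^N$. Apply Cauchy's formula on a fixed cycle surrounding $K$ inside $\{|P_0|<1/2\}$. It shows that the divided differences of $P$ of order less than $r$ at points of $K$ are $O(2^{-N})$, uniformly in the points. By Newton's interpolation formula we can therefore fix $N$ so that the following hold. First, $|P|\le\eta$ on $K$. Second, if $Q$ is the Lagrange interpolant of $P$ at $r$ or fewer points of $K$, then $\sup_K|Q|$, $\|Q(\mu)\|$ and the sum of the moduli of the coefficients of $Q$ are all at most $\eta$.

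Let $Q_i$ interpolate $P$ at the points $z_m$ and $\pi_{n_i}(z_m)$, $n_i\le m<n_{i+2}$. There are at most $r$ of them. Define $X_i\in2\eta V_i$ and $W_i$ by
\begin{equation}\label{dec}
\wh X_i=(P-Q_i)\circ\pi_{n_i}\circ\wh\mu,\qquad P(\mu)=X_i+Q_i(\mu)+W_i.
\end{equation}
The polynomial $P-Q_i$ takes equal values at $z_m$ and $\pi_{n_i}(z_m)$ for every $m<n_{i+2}$. Each point of $K$ is within $1/y_{i+2}$ of such a $z_m$, which then lies in the same piece. Hence $\|\wh W_i\|_\infty\le C_P/y_{i+2}$, with $C_P$ independent of $i$. By \eqref{Ebound},
\begin{equation}\label{Wsmall}
\|E_iW_i\|_1\le\|E_{i+1}W_i\|_1\le C_P2^{-i}.
\end{equation}

Consider the martingales
\[
F_i=(E_i\mu^l)_{0\le l<r},\qquad g_i=\sum_{l<i}(E_{l+1}-E_l)Q_l(\mu).
\]
We have $\|F_i\|_1\le C_1$ and $|g_{i+1}-g_i|\le\eta|F_{i+1}-F_i|$. The increments of $E_iP(\mu)-g_i$ are $(E_{i+1}-E_i)(X_i+W_i)$, and they are summable in $L^1$ by \eqref{Estable} and \eqref{Wsmall}. In particular $(g_i)$ is $L^1$-bounded, and Lemma \ref{mart} yields
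\[
\limsup_{i,j\to\infty}\|E_jP(\mu)-E_iP(\mu)\|_1\le2C_1\eta.
\]

For $j>i$ we have $X_j-X_i\in V_j$. By \eqref{Estable}, \eqref{dec} and \eqref{Wsmall}, as $i\to\infty$ and uniformly in $j>i$,
\[
\|X_j-X_i\|\le\|E_jX_j-E_iX_i\|_1+o(1)\le\|E_jP(\mu)-E_iP(\mu)\|_1+2\eta+o(1).
\]
Fix $i$ so that $\|X_j-X_i\|\le(2C_1+3)\eta$ for all $j>i$. The transforms of $X_j+Q_j(\mu)$ converge to that of $P(\mu)$, so $\|P(\mu)-X_i\|\le(2C_1+4)\eta$. Since $\wh X_i$ has finite range, $|\varphi(X_i)|\le\|\wh X_i\|_\infty\le2\eta$. Therefore
\[
1=|\varphi(P(\mu))|\le(2C_1+6)\eta.
\]
As $C_1$ does not depend on $\eta$, this is a contradiction for small $\eta$.

Thus $\sigma(\mu)\subset K$, and $\sigma(\mu)$ is totally disconnected. If it were larger than $\overline{\wh\mu(\Gamma)}$, it would have a non-empty relatively clopen subset missing $\wh\mu(\Gamma)$. The corresponding Riesz idempotent would be a non-zero measure with zero transform, which is impossible.
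\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be locally compact, $\wh\mu(\Gamma)\subset K$ and $w\notin\overline{\wh\mu(\Gamma)}$. The image of $\mu$ in the Bohr compactification $bG$ has the same transform. By Theorem \ref{compact}, $1/(w-\wh\mu)$ is the transform of a measure on $bG$. It is continuous on $\Gamma$, so by the Bochner--Eberlein theorem [R, Theorem 1.9.1] it is the transform of a measure on $G$. Hence $w\notin\sigma(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Under (iii), every $\Psi$-thin set satisfies \eqref{thin} with a larger $s$, so (i) follows from Theorem \ref{main}. Clearly (i) implies (ii). That (ii) implies (iii) is Theorem \ref{example} below.
\end{proof}

Both of our counterexamples rest on a standard observation.
\begin{itemize}
\item[$(**)$] If all powers of a probability measure $\nu$ are singular, then $|\varphi(\nu)|=1$ for some multiplicative functional $\varphi$ vanishing on $L^1(G)$.
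\end{itemize}
Indeed, such a $\nu$ has spectral radius one in $M(G)/L^1(G)$.

For Theorem \ref{open} we need three known results, which are also the tools of [OW].
\begin{enumerate}
\item[(A)] ([GM, Theorem 1.4.1].) Let $r>2$ be an integer and let $\nu\in M(\T)$ be continuous with $\|\nu\|<\sqrt r/4$. If $|\wh\nu|\ge1$ on $S$ and $|\wh\nu|\le\exp(-r)$ off $S$, then $S$ is finite.
\item[(B)] (Bo\.zejko, Pe\l czy\'nski; Bourgain; see [OW, Section 2].) For each finite $S\subset\Z$ there is a trigonometric polynomial $\Theta$ with $\wh\Theta=1$ on $S$, $\|\Theta\|_1\le2$, and at most $C^{\#S}$ non-zero coefficients. Here $C$ is absolute.
\item[(C)] (McGehee, Pigno, Smith; Konyagin; see [OW, Section 2].) A trigonometric polynomial with $d$ non-zero coefficients, all of modulus at least one, has $L^1$-norm at least $c_0\log d$. Here $c_0>0$ is absolute.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{open}]
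\textit{Sufficiency.} Suppose that $r_k\le\exp(-c/|a_k|)$ for some $c>0$ and all large $k$. Let $\mu$ be as in the statement and put $S_k=\{n:|\wh\mu(n)|\ge|a_k|/2\}$. For large $k$ we have $|\wh\mu|\le2|a_{k+1}|$ off $S_k$, and $S_k$ is finite by (A).

We bound $S_k$ by the method of [OW, Section 2]. Write $\mu_S$ for the polynomial with coefficients $\wh\mu\one_S$. Fix $C_2$ with $c_0C_2/2>2\|\mu\|+1$ and put $d=\lceil\exp(C_2/|a_k|)\rceil$. Let $S$ be the intersection of $S_k$ with a residue class, and suppose $\#S<2d$. Restricting $\wh\mu$ to this class does not increase the norm, so (B) gives, for large $k$,
\begin{equation}\label{partial}
\|\mu_S\|\le2\|\mu\|+4|a_{k+1}|C^{2d}\le2\|\mu\|+1.
\end{equation}
If $\#S_k\ge d$, repeated halving of residue classes produces such an $S$ with $d\le\#S<2d$. Then (C) contradicts \eqref{partial}. So $\#S_k<d$, and \eqref{partial} holds for $S=S_k$.

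The polynomials $\mu_k=\mu_{S_k}-\mu_{S_{k-1}}$ thus have bounded norms, and for large $k$ their non-zero coefficients lie in $B(a_k,r_k)$. Fix an integer $n>C_2/c$. With $\delta_0$ the unit of $M(\T)$, write
\[
\mu_k^{n+1}=\mu_k*(\mu_k-a_k\delta_0)^n+\mu_k*\big(\mu_k^n-(\mu_k-a_k\delta_0)^n\big).
\]
The first term has $L^2$-norm at most $2|a_k|r_k^n\sqrt d=O(|a_k|)$. The second has norm $O(|a_k|)$ by the binomial formula. Hence $\sum_k\mu_k^{n+1}$ converges in $L^1(\T)$, and $\mu^{n+1}\in L^1(\T)$. Every multiplicative functional other than a Fourier coefficient vanishes on $L^1(\T)$, and therefore at $\mu$. Since $0\in\overline{\wh\mu(\Z)}$, the spectrum is natural.

\textit{Necessity.} Suppose that the lower limit is zero. For each $j\ge1$ there are arbitrarily large $k=k_j$ for which $n=n_j=\lfloor\exp(2^{-j}/|a_k|)\rfloor$ satisfies $r_k\ge n^{-1/(8j)}$. Put $m=\lceil n^{1/(2j)}\rceil$. For large $k$ we have $8n\exp(-mr_k^2/4)<1$. By Hoeffding's inequality, some average of $m$ point masses then has coefficients of modulus less than $r_k$ at all $l$ with $0<|l|\le n$. Let $F_j$ be its convolution with the Fej\'er kernel of degree $n$.

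For $p\le j$, all but $O_j(n^{-1/4})$ of the mass of $F_j^{*p}$ lies within $n^{-3/4}$ of a set of at most $m^p\le2^j\sqrt n$ points. So if $k_j$ is large, there is a trigonometric polynomial $0\le\psi_j\le1$ with
\[
\int\psi_j\,dm_\T<1/j,\qquad\int\psi_jF_j^{*p}\,dm_\T>1-1/j\quad(1\le p\le j).
\]
Put $L_1=1$ and $N_j=\sum_{i\le j}L_in_i$, and choose integers $L_{j+1}>2N_j+L_j\deg\psi_j$. Since $L_j$ is fixed before $k_j$, we may require $|a_{k_j}|\log(3N_j)\le2^{1-j}$ and $|a_{k_j}|<1/2$.

Let $\nu$ be the generalized Riesz product $\prod_jF_j(L_jt)$. It is a probability measure. By the choice of the $L_j$, we have $|\wh\nu(l)|<r_{k_j}$ for $N_{j-1}<|l|\le N_j$, and $\wh\nu(L_jl)=\wh F_j(l)$ for $|l|\le\deg\psi_j$. Thus $\int\psi_j(L_jt)\,d\nu^p\to1$ for each $p$, while $\int\psi_j(L_jt)\,dm_\T\to0$. So all powers of $\nu$ are singular. With $D_N$ the Dirichlet kernel, put
\[
\mu=\nu-m_\T+\sum_ja_{k_j}(D_{N_j}-D_{N_{j-1}}).
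\]
The series converges in $L^1(\T)$. We have $\wh\mu(0)=0$ and $\wh\mu(l)\in B(a_{k_j},r_{k_j})$ for $N_{j-1}<|l|\le N_j$. Hence $\wh\mu(\Z)\subset U\cup\{0\}$, $\|\wh\mu\|_\infty\le3/4$, and $\mu$ is continuous because its coefficients tend to zero. By $(**)$, $\sigma(\mu)$ meets the unit circle.
\end{proof}

\section{The Example}

We start from a measure with singular powers whose transform is a sum of two-valued functions. We then perturb it slightly in norm so that its values separate one scale at a time. The perturbation comes from a combinatorial lemma. Its weights with vanishing moments go back to M\'ela [M]. What has to be added is a way of realizing them by integers with an error bounded by an absolute constant. For this we use the orthogonal arrays formed by graphs of polynomials, as in Reed--Solomon codes.

\begin{lem}\label{design}
Let $N$ be large and let $T$ be an integer with $1\le T\le\exp(N^{1/40})$. There is a function $h$ on the subsets of an $N$-element set which is a signed sum of at most $TN^{7/8}$ functions $S\mapsto\one_{S\subset Y}$ and satisfies
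\[
h(\emptyset)=0,\qquad|h(S)-T\one_{\#S=1}|\le5\quad\text{for all }S.
\]
\end{lem}

\begin{proof}
Choose a prime $q$ with $N\le q^4\le16N$. By restriction, it suffices to work on the set $\{0,\dots,q-1\}^2\times\F_q^2$.

\textit{The weights.} Put $J=\lfloor q^{1/8}\rfloor$ and $A=8J^2<q$. For large $x$ there is a prime in $[x,x+x^{2/3}]$ (see [I]). So for $\alpha=1,\dots,A$ there is a prime $p_\alpha\ge q$ such that $t_\alpha=q/p_\alpha$ is within $q^{-1/3}\le1/A$ of $\alpha/A$. Every point of $[0,1]$ is then within $1/(4J^2)$ of some $t_\alpha$. For real polynomials $P$ of degree at most $J$, Markov's inequality $\|P'\|_\infty\le2J^2\|P\|_\infty$ on $[0,1]$ therefore gives $|P'(0)|\le4J^2\max_\alpha|P(t_\alpha)|$. By duality there are real $\sigma_\alpha$ with
\[
\sum_\alpha|\sigma_\alpha|\le4J^2,\qquad\sum_\alpha\sigma_\alpha t_\alpha^j=\one_{j=1}\quad(1\le j\le J).
\]
Put $b_\alpha=p_\alpha q^2=q^3/t_\alpha$ and $c_\alpha=Tq^3\sigma_\alpha$. Then
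\begin{equation}\label{moments}
\Big|\sum_\alpha c_\alpha b_\alpha^{-j}-T\one_{j=1}\Big|\le1\qquad(j\ge1).
\end{equation}
Indeed, the left side is zero for $j\le J$. For $j>J$ it is at most $4J^2Tq^{-3J}\le1$, because $T\le\exp J$.

\textit{The blocks.} For $P\in\F_{p_\alpha}[X]$ and $R,R'\in\F_q[X]$, the corresponding \textit{block} is
\[
\{(x,v,R(x),R'(x)):\ 0\le x,v<q,\ \ v\equiv P(x)\bmod p_\alpha\}.
\]
For $k\ge0$ we use two kinds of families of blocks. In them $\ell,u'\in\F_q$ and $u\in\F_{p_\alpha}$ are fixed, and the dots stand for arbitrary terms of lower degree:
\begin{align*}
{\rm I}(\alpha,k,\ell)&:&&\deg P\le k,&&R=\ell X^k+\cdots,&&R'=\alpha X^{k+1}+\cdots;\\
{\rm II}(\alpha,k,u,u')&:&&P=uX^k+\cdots,&&R=\alpha X^k+\cdots,&&R'=u'X^k+\cdots.
\end{align*}
Counted with multiplicity, they have $b_\alpha^{k+1}/q$ and $b_\alpha^k$ blocks respectively. Expand in base $b_\alpha$:
\[
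\lfloor|c_\alpha|\rfloor=\sum_{k\ge0}\big(n_{\alpha,k}\,b_\alpha/q+n'_{\alpha,k}\big)b_\alpha^k,\qquad0\le n_{\alpha,k}<q,\quad0\le n'_{\alpha,k}<p_\alpha q.
\]
Let $s_\alpha=\pm1$ be the sign of $c_\alpha$. For each $k$ choose sets $I_{\alpha,k}\subset\F_q$ of size $n_{\alpha,k}$ such that
\begin{equation}\label{balance}
\Big|\sum_\alpha s_\alpha\big(\one_{I_{\alpha,k}}(\ell)-n_{\alpha,k}/q\big)\Big|\le1\qquad(\ell\in\F_q).
\end{equation}
To do so, let $I_{\alpha,k}$ be the half-open integer interval between $\sum_{\beta<\alpha}s_\beta n_{\beta,k}$ and $\sum_{\beta\le\alpha}s_\beta n_{\beta,k}$, closed at its smaller end and reduced modulo $q$. The signed indicators telescope to that of a single interval, which gives \eqref{balance}.

For every $\alpha$ and $k$, take the families ${\rm I}(\alpha,k,\ell)$ with $\ell\in I_{\alpha,k}$, and any $n'_{\alpha,k}$ distinct families ${\rm II}(\alpha,k,u,u')$. Give all their blocks the sign $s_\alpha$. Let $h(S)$ be the signed number of blocks containing $S$. There are at most $\sum_\alpha|c_\alpha|\le4Tq^{13/4}$ blocks.

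\textit{The count.} If two points of $S$ have the same first coordinate, then $h(S)=0$, as required. Otherwise let $j=\#S\ge1$. Let $R_S$ and $R'_S$ be the polynomials of degree less than $j$ which interpolate the third and fourth coordinates of $S$. Let $\ell_S$ be the coefficient of $X^{j-1}$ in $R_S$. Lagrange interpolation gives the following.
\begin{itemize}
\item If $k\ge j$, then $S$ lies in $b_\alpha^{k+1-j}/q$ blocks of each family I and in $b_\alpha^{k-j}$ blocks of each family II.
\item If $k=j-1$, then $S$ lies in exactly one block of ${\rm I}(\alpha,k,\ell)$ when $\ell=\ell_S$, and in none otherwise.
\item In all the families I with $k\le j-2$ together, at most one block contains $S$. For such a block $R'=R_S'$. This determines $k$ and $\alpha$, and then $S$ determines $P$ and $R$.
\item In all the families II with $k\le j-1$ together, at most one block contains $S$. The argument is the same, starting from $R=R_S$.
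\end{itemize}
Hence $h(S)$ is within $2$ of
\[
\sum_\alpha s_\alpha\Big(\big\lfloor|c_\alpha|b_\alpha^{-j}\big\rfloor+\one_{I_{\alpha,j-1}}(\ell_S)\Big).
\]
The number $\lfloor|c_\alpha|b_\alpha^{-j}\rfloor+n_{\alpha,j-1}/q$ is within $1/q$ of $|c_\alpha|b_\alpha^{-j}$. Together with \eqref{balance} and \eqref{moments} this gives $|h(S)-T\one_{j=1}|\le2+A/q+1+1\le5$.

Finally, subtract $h(\emptyset)\one_{S\subset\emptyset}$. This at most doubles the number of terms, and $8Tq^{13/4}\le TN^{7/8}$ for large $N$.
\end{proof}

\begin{tw}\label{example}
Suppose that condition (iii) of Theorem \ref{opt} fails. Then there are a $\Psi$-thin set $K\subset[-\frac1{10},\frac1{10}]$, whose only accumulation point is $0$, and a measure $\mu$ on the Cantor group such that $\wh\mu(\Gamma)\subset K$ and $\mu$ has spectral radius at least $3/4$.
\end{tw}

\begin{proof}
\textit{A measure with singular powers.} Let $\mathcal P_0=\{[0,1)\}$. Obtain $\mathcal P_k$ by dividing each interval of $\mathcal P_{k-1}$ into equal parts, its \textit{children}. List all the intervals, generation by generation, as $I_1,I_2,\dots$. The number $N_i\ge2$ of children of $I_i$ will be chosen below. Let $\mathcal A_k$ consist of all unions formed by taking exactly one child of each interval of $\mathcal P_{k-1}$.

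For each $A\in\bigcup_k\mathcal A_k$ take a copy $G_A$ of the Cantor group. Then $G=\prod_AG_A$ is again the Cantor group. For $\gamma\in\Gamma$, let $\mathcal S(\gamma)$ be the finite family of those $A$ for which $\gamma$ is non-trivial on $G_A$. Let $\Gamma_k$ be the subgroup where $\mathcal S(\gamma)\subset\mathcal A_1\cup\dots\cup\mathcal A_k$.

For $x\in[0,1)$ let $m_x$ be the Haar measure of the subgroup $\prod_{A\not\ni x}G_A$, and put $\nu=\int_0^1m_x\,dx$. Then
\[
\wh\nu(\gamma)=\Big|\bigcap_{A\in\mathcal S(\gamma)}A\Big|,
\]
where $|\cdot|$ is Lebesgue measure. Any distinct points $x_1,\dots,x_n$ lie in a common $A$. So $m_{x_1}*\dots*m_{x_n}$ is carried by the set of elements of $G$ having at least one trivial coordinate. This set is Haar-null, and hence all powers of $\nu$ are singular.

Let $I_i\in\mathcal P_{k-1}$. Let $\Lambda_i$ be the subgroup of those $\gamma\in\Gamma_k$ for which every $A\in\mathcal S(\gamma)\setminus\mathcal A_k$ contains $I_i$. For $\gamma\in\Lambda_i$ let $S_i(\gamma)$ be the set of children of $I_i$ selected by the members of $\mathcal S(\gamma)\cap\mathcal A_k$. Given a function $h$ on sets of children, define $[h]_i=h\circ S_i$ on $\Lambda_i$ and $[h]_i=0$ elsewhere. If $h(S)=\one_{S\subset Y}$, then $[h]_i$ is the indicator of a subgroup, and so has norm one. If $h(\emptyset)=0$, then $[h]_i$ is supported in $\Gamma_k\setminus\Gamma_{k-1}$. Put
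\[
e(S)=\one_{\#S=1}=\sum_y\one_{S\subset\{y\}}-N_i\one_{S\subset\emptyset},\qquad d_i=\frac{|I_i|}{N_i}[e]_i.
\]
Then $\|d_i\|_B\le2$. For $\gamma\in\Gamma_k\setminus\Gamma_{k-1}$, the value $d_i(\gamma)$ is the measure of $I_i\cap\bigcap_{A\in\mathcal S(\gamma)}A$. So $\sum_id_i$ is pointwise the transform of $\nu-m_G$.

\textit{The perturbation.} We define finite sets $B_i\ni0$ and functions $g_i:\Gamma\to B_i$ with $\|g_i\|_B\le3i$. At step $i$ put $(B,g)=(\{0\},0)$ if $I_i$ is the first interval of its generation, and $(B,g)=(B_{i-1},g_{i-1})$ otherwise. For each $v\in B$ we shall choose an integer $1\le T_v\le\exp(N_i^{1/40})$. Let $h_v$ be given by Lemma \ref{design} for $N_i$ and $T_v$. Put $\theta_{i,v}=|I_i|/(N_iT_v)$ and
\begin{gather*}
d_i'=\sum_{v\in B}\theta_{i,v}\one_{\{g=v\}}[T_ve-h_v]_i,\\
g_i=g+d_i',\qquad B_i=\bigcup_{v\in B}\big(v+\theta_{i,v}\{-5,\dots,5\}\big).
\end{gather*}
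The function $T_ve-h_v$ is integer-valued and bounded by $5$, so $g_i$ takes values in $B_i$. Moreover
\[
\|d_i-d_i'\|_B=\Big\|\sum_{v\in B}\theta_{i,v}\one_{\{g=v\}}[h_v]_i\Big\|_B\le N_i^{-1/8}\sum_{v\in B}\|\one_{\{g=v\}}\|_B.
\]
Each $\one_{\{g=v\}}$ is a Lagrange polynomial in $g$, so the last sum is bounded in terms of $B$ and $i$ alone. Taking $N_i$ large in terms of $B$ and $i$, we obtain $\|d_i-d'_i\|_B\le2^{-i-2}$, and hence $\|g_i\|_B\le3i$. This requirement involves only numbers chosen earlier. All parameters can therefore be fixed before the group is formed.

\textit{The scales.} List the numbers $\theta_{i,v}$, in the order of their choice, as $\theta_1,\theta_2,\dots$. Write $\Psi^l$ for the $l$-th iterate. We claim that we can arrange
\begin{equation}\label{scales}
\theta_1\le1/100,\qquad1/\theta_{j+1}\ge\Psi^7(1/\theta_j).
\end{equation}
For every $l$ there are arbitrarily large $x$ with $\Psi^l(x)<\exp(x^{1/50})$, since otherwise $\Psi^{2l}$ would satisfy (iii). At step $i$ take such an $x$ for $l=8\#B+\lceil\log_2(1/|I_i|)\rceil$, and put $N_i=\lfloor x\rfloor$. Let the first of the numbers $1/\theta_{i,v}$ be $N_i/|I_i|$; this is consistent with \eqref{scales} if $x$ is large. Let each subsequent one be the least multiple of $N_i/|I_i|$ allowed by \eqref{scales}. It is at most $\Psi^8$ of its predecessor. Hence, for large $x$, all $v\in B$ satisfy
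\[
T_v\le1/\theta_{i,v}\le\Psi^l(x)<\exp(x^{1/50})\le\exp(N_i^{1/40}).
\]
This proves the claim.

\textit{Conclusion.} The set $K=\bigcup_iB_i$ arises from the splitting construction with $d=10$. Each $B_i$ lies in $[-6\theta,6\theta]$, where $\theta$ is the first scale of its generation. So $K\subset[-\frac1{10},\frac1{10}]$ is compact and $0$ is its only accumulation point. For $10(j-1)<n\le10j$, the inequalities \eqref{split} and \eqref{scales} give
\[
1/\rho_{n+10}\ge\Psi^7(1/\theta_j)/6\ge\Psi(2/\theta_j)\ge\Psi(1/\rho_n).
\]
Thus $K$ is $\Psi$-thin.

The function $\sum_id_i'$ is the transform of a measure $\mu$ with $\|\mu-(\nu-m_G)\|\le1/4$. It vanishes at the trivial character. On $\Gamma_k\setminus\Gamma_{k-1}$ it equals $g_i$, where $I_i$ is the last interval of $\mathcal P_{k-1}$. Hence $\wh\mu(\Gamma)\subset K$. The functional given by $(**)$ satisfies $|\varphi(\mu)|\ge3/4$.
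\end{proof}

\section{Final remarks}

\begin{enumerate}
\item Theorem \ref{opt} identifies the best condition of the form $1/\rho_{n+s}\ge\Psi(1/\rho_n)$, both for the class of all groups and for the Cantor group. It does not characterize individual Wiener--Pitt sets, and we do not claim that \eqref{thin} is optimal for the circle alone.

\item The set in Theorem \ref{example} is a null sequence together with its limit, but its points come in clusters. For the narrower class of positive sequences with $1/a_{n+1}\ge\Psi(1/a_n)$, condition (iii) is sufficient and we do not know whether it is necessary. For instance, we cannot decide whether $\{0\}\cup\{2^{-2^n}:n\ge1\}$ is a Wiener--Pitt set.

\item The sparseness of the centres in Theorem \ref{open} is used only for sufficiency, and we have not optimized it. The convolution power in that theorem cannot be replaced by $\mu$ itself: Ohrysko [O] has constructed continuous measures with a non-zero singular part and with coefficients in any open set whose closure contains $0$.
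\end{enumerate}

\end{document}
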